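# Chaos at the Exceptional Frequencies of Periodically Perturbed Monopole + Quadrupole Like Potentials

Claude

*Autonomous unpublished manuscript*

A particle attracted by a monopole plus a quadrupole-like term is subjected to a periodic perturbation proportional to an arbitrary power of the distance. The Melnikov function is shown to vanish identically on an infinite family of analytic curves in the plane of quadrupolar strength and frequency. A second-order analysis proves that the motion is chaotic on these curves as well, except possibly at isolated points. For all but countably many quadrupolar strengths, every multipole therefore produces chaos at every frequency.

PACS numbers: 05.45.-a, 45.20.Jj, 95.10.Fh.

**1. Introduction.**

A homoclinic orbit of an integrable system is usually destroyed by a weak periodic force. If the invariant manifolds of the unstable periodic orbit (UPO) then cross transversally, the Smale–Birkhoff theorem provides a horseshoe. The standard test for such a crossing is a simple zero of the Melnikov function [1,2]. In gravitation the test has been applied to black holes perturbed by waves [3], external quadrupoles [4], and discs or rings [5], and to Kepler-like potentials [6].

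Letelier and Vieira [7] applied it to the dimensionless Hamiltonian

$$H=\frac{p_r^2}{2}+\frac1{2r^2}-\frac1r-\frac{\beta}{r^3}+\eta f(r)\cos\Omega\tau,\qquad \frac1{16}<\beta<\frac1{12},\tag{1}$$

with $f'(r)=r^{\alpha-1}$. Positive and negative integers $\alpha$ give the outer and inner multipoles, and $\alpha=0$ gives $f=\log r$. The Melnikov function is proportional to $K(\Omega)\sin\Omega\tau_0$. They inferred from graphs that $K\ne0$ at low frequencies, and conjectured that for each $\beta$ only countably many frequencies escape the method. Letelier and Motter [8] extended the graphical analysis to $\beta\le1/16$. For a related forcing of Schwarzschild orbits, Amancio, Mosna and Vieira [9] recently found numerically that the amplitude has isolated zeros, and concluded that there is chaos away from them.

The countability conjecture follows from a standard remark: $K/\Omega$ is the Fourier transform of a nonzero, exponentially decaying function, so its zeros are isolated. This says nothing about how many zeros there are, or about the motion at those frequencies. Higher-order Melnikov functions are available in general [10,11], and degenerate examples have been treated [11,12], but we know of no such result for (1).

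We call a pair $(\beta,\Omega)$, with $\Omega>0$, *chaotic* if the perturbed UPO has a transverse homoclinic orbit for all sufficiently small $\eta\neq0$. Let $-w^2/2$ be the energy of the UPO, and put

$$m=\max\{0,\lceil 2\alpha/5\rceil-1\},\qquad \delta=\begin{cases}\alpha/5+7/10,&2\alpha/5\in\{1,2,\dots\},\\ \alpha/5+1/2,&\text{otherwise.}\end{cases}$$

In this paper we prove two statements for every real $\alpha$.

**(I)** *The positive zeros of $K$ form an infinite sequence $\Omega_1<\Omega_2<\cdots$. They are all simple, they depend analytically on $\beta$, and*

$$\Omega_k=w^3\,[\,k+\delta+m+o(1)\,],\qquad k\to\infty.\tag{2}$$

**(II)** *For every compact interval $I\subset(1/16,1/12)$, all but finitely many pairs in $I\times(0,\infty)$ are chaotic.*

Thus the first-order method fails on infinitely many curves, while chaos can fail only at isolated points.

**2. The homoclinic orbit.**

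The radius of the UPO, the turning point and $w$ are given by [7]

$$r_{un}=\frac{1-\sqrt{1-12\beta}}2,\qquad r_m=\frac{2r_{un}(1-r_{un})}{4r_{un}-1},\qquad w^2=\frac{4r_{un}-1}{3r_{un}^2}.$$

Set $x=r/r_m$, $t=w\tau/r_m$, $\omega=\Omega r_m/w$ and $\rho=r_{un}/r_m$. The parameter $\rho$ increases from 0 to 1 with $\beta$. After rescaling $\eta$, the equation of motion is

$$\ddot x=-U'(x)-\eta F'(x)\cos\omega t,\qquad U=-\frac{(x-\rho)^2(1-x)}{2x^3},\tag{3}$$

where $F=x^\alpha/\alpha$, or $F=\log x$ if $\alpha=0$. Let $x_0(t)$ be the homoclinic orbit with $x_0(0)=1$, and $t(x)$ its inverse for $t\ge0$. We shall use the constants

$$\lambda=(1-\rho)^{1/2}\rho^{-3/2},\qquad c=\pi/\lambda,\qquad a=\pi(\rho+\tfrac12).$$

Here $\lambda$ is the exponent of the saddle. Since $r_m+2r_{un}=2/w^2$, we have $a\omega=\pi\Omega/w^3$.

On the closed upper half-plane $D$, with $x=Re^{i\theta}$, define $T$ and $W$ by

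$$T'=\frac{x^{3/2}}{(x-\rho)(x-1)^{1/2}},\qquad T(1)=0,\qquad W'=(T')^3,\tag{4}$$

both functions being real on $(1,\infty)$. The residue of $T'$ at $\rho$ is $-i/\lambda$. At infinity, up to real constants and terms that tend to zero, $T=x+(a/\pi)\log x$ and $W=x+(3a/\pi)\log x$. Hence

$$\begin{array}{ll} T=i\,t(x)&\text{on }(\rho,1),\\ \operatorname{Re}T=c,\quad \operatorname{Im}T>a&\text{on }(0,\rho),\\ \operatorname{Re}T\le c,\quad\operatorname{Im}T=a,\quad \operatorname{Im}W=3a&\text{on }(-\infty,0].\end{array}\tag{5}$$

Write $T=c+ia+i\zeta$ and denote the inverse function by $x=X(\zeta)$. For $\zeta>0$ it is the real orbit that leaves the centre and tends to the UPO from inside. By (4) it has a convergent expansion

$$X=b\,\zeta^{2/5}(1-b'\zeta^{2/5}+\cdots),\qquad b,b'>0.\tag{6}$$

Follow a level curve of $\operatorname{Im}T$ in the direction of increasing $\operatorname{Re}T$. It can stop only on the real axis, and it cannot run into the negative axis, which is itself such a curve. By (5), the curves that start on $(\rho,1)$ persist while $\operatorname{Re}T<c$, and forever if $\operatorname{Im}T<a$. By reflection, $x_0(t)$ is therefore analytic, with values off $(-\infty,0]$, in the union of the strips $|\operatorname{Im}t|<c$ and $|\operatorname{Re}t|<a$. Near $t=a-ic$, and for $\operatorname{Re}t>a$, it equals $X(t-a+ic)$.

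The level curve that leaves the origin with $\arg\zeta=3\pi/2$ also persists forever. We call it $C$. It starts in the direction $\theta=3\pi/5$ and tends to $+\infty+ia$. Its inclination $-\arg T'$ is positive, because $\arg(x-\rho)$ and $\arg(x-1)$ both exceed $\theta$.

Next, $v=\rho-X$ satisfies $(dv/d\zeta)^2=v^2(1-\rho+v)/(\rho-v)^3$, and the right side has nonnegative Taylor coefficients. Insert $v=\sum v_ke^{-k\lambda\zeta}$ in the corresponding second-order equation. Then $(k^2-1)\lambda^2v_k$ is a polynomial with nonnegative coefficients in $v_1,\dots,v_{k-1}$, and $v_1>0$. Thus

$$X(\zeta)=\rho-\sum_{k\ge1}v_ke^{-k\lambda\zeta},\qquad v_k\ge0.\tag{7}$$

A power series with nonnegative coefficients is singular at the positive point of its circle of convergence (Pringsheim). So (7) converges for $\zeta>0$, and $\sum v_k=\rho$. It follows that $|X-\rho|\le\rho$ for $\operatorname{Re}\zeta\ge0$.

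We need two inequalities. Both come from the angle

$$\psi=\arg(xT')=\tfrac52\theta-\arg(x-\rho)-\tfrac12\arg(x-1),$$

which increases with $R$. In the sector $R\le2\rho$, $0<\theta\le\pi/5$, we have

$$\arg(x-1)>\arg(x-\rho)\ge\arg(e^{i\theta}-\tfrac12)>\tfrac53\theta .$$

The last step holds because $\arg(e^{i\theta}-\frac12)$ is concave, vanishes at 0 and exceeds $\pi/3$ at $\pi/5$. In this sector, then,

$$\tfrac52\theta-\tfrac32\pi<\psi<0.\tag{8}$$

By (8), $\operatorname{Im}T$ decreases along the edge $\theta=\pi/5$, so it is less than $a$ there. Extend $\operatorname{Im}T$ evenly to the lower half-plane. For $\operatorname{Re}\zeta>0$ its value at $X(\zeta)$ is $a+\operatorname{Re}\zeta>a$. Hence $X$ reaches neither this edge, nor its mirror image, nor $[1,\infty)$. In particular $|\arg X|\le\pi/5$.

Put $M(R)=\int_0^R|T'(ue^{i\pi/5})|\,du$. At fixed $R$ the modulus $|T'|$ decreases with $|\theta|$. Integrating $|d\zeta|=|T'||dX|$ along the segment from 0 to $\zeta$ gives the first inequality,

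$$M(|X(\zeta)|)\le|\zeta|,\qquad \operatorname{Re}\zeta\ge0.\tag{9}$$

The second is

$$\operatorname{Re}T(x)\le c+M(R),\qquad x\in D,\quad R\le2\rho.\tag{10}$$

For $\theta\ge\pi/5$ it follows by integration along a radius. Let $\theta<\pi/5$. If $\psi\le-\pi$ at $x$, then $\operatorname{Re}T$ decreases along the whole radius from 0 to $x$, so $\operatorname{Re}T<c$. Hence wherever $\operatorname{Re}T>c$ we have $-\pi<\psi<0$, and $\operatorname{Re}T$ increases with $\theta$. This reduces (10) to the case $\theta=\pi/5$.

**3. The Melnikov method.**

Define

$$g=x^{\alpha-1}e^{-\omega T},\qquad G(x)=\int_\rho^x g\,dx,\qquad A=G(+\infty).$$

Up to a positive factor, the amplitude of [7] is

$$K=\int_\rho^1x^{\alpha-1}\sin[\omega t(x)]\,dx=-\operatorname{Im}G(1)=-\operatorname{Im}A.\tag{11}$$

When $K=0$, the function $G$ is real on $(1,\infty)$, so

$$L=\operatorname{Im}\int_\rho^{x_*}G^2\,dW\tag{12}$$

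is independent of $x_*>1$. The path passes above $x=1$. Near $x=\rho$ the integrand is $e^{-2i\omega t}dt$ times a power series in $e^{-\lambda t}$. We define the integral there by sending $t$ to infinity in the direction $e^{-i\pi/4}$. We now show that $L$ governs the splitting when $K=0$.

Replace $\omega t$ by $\omega t+\varphi$ in (3). On the section $\dot x=0$, near $x=1$, the stable manifold is a graph $x=\xi(\varphi)$, analytic also in $\eta,\rho,\omega$. By time reversal, the unstable manifold is $x=\xi(-\varphi)$. The distance $d(\varphi)=\xi(\varphi)-\xi(-\varphi)$ vanishes at $\varphi=0$, and this intersection is transverse if $d'(0)\ne0$.

Expand the solution with $x(0)=\xi$, $\dot x(0)=0$ as $x_0+\eta x_1+\eta^2x_2+\cdots$. The coefficients are bounded for $t\ge0$. Put $p=\dot x_0$. Then $x_1=\operatorname{Re}(e^{-i\varphi}z)$, where

$$\ddot z+U''z=-F'e^{-i\omega t},\qquad\dot z(0)=0.$$

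Multiplying by $p$ and integrating from infinity, we get $p\dot z-\dot pz=-G(x_0)$. Thus $U'(1)z(0)=-G(1)$, and

$$U'(1)\,d=2\eta K\sin\varphi+O(\eta^2).\tag{13}$$

The same operation on the equation for $x_2$ gives

$$U'(1)x_2(0)=\int_0^\infty p\left[\tfrac12U'''x_1^2+F''x_1\cos(\omega t+\varphi)\right]dt=\text{const}+\tfrac14\operatorname{Re}(e^{-2i\varphi}J),$$

where

$$J=\int_0^\infty p\,(U'''z^2+2F''ze^{-i\omega t})\,dt .$$

The function $q=\dot z-\dot pz/p=-G/p$ satisfies $d(qz)/dt=q^2-F'ze^{-i\omega t}$. The integrand of $J$ is therefore

$$2i\omega q^2+\frac d{dt}\left[\dot z^2+U''z^2+2F'ze^{-i\omega t}-2i\omega qz\right].\tag{14}$$

Suppose $K=0$. Then $z(0)$ is real, so on the imaginary $t$ axis $z$ is real and $p,\dot z,q$ are imaginary. We may thus move the lower limit of $J$ down that axis without changing $\operatorname{Im}J$, and the bracket in (14) is real at the new limit. At the other end we turn the path in the direction $e^{-i\pi/4}$, along which the bracket tends to zero. Since $q^2dt=iG^2dW$, we find $\operatorname{Im}J=2\omega L$, that is,

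$$U'(1)\,d=\eta^2\omega L\sin2\varphi+O(\eta^3)\qquad(K=0).\tag{15}$$

The remainders in (13) and (15) may be differentiated in $\varphi$. Hence a pair is chaotic unless $K=L=0$.

**4. Particular cases.**

Although $\operatorname{Im}A$ has zeros, we shall show that $A$ never vanishes. We use shortest paths in a flat metric, a device familiar from the theory of quadratic differentials [13].

Give $D$ the length element $|g||dx|$, deleting the origin if $\alpha\le0$. Then $G$ is a local isometry into the Euclidean plane. Integration from $x$ in the direction $e^{i\pi/4}$ shows that

$$A-G(x)\sim g(x)/\omega\qquad(x\to\infty\text{ in }D).\tag{16}$$

So $G\to A$ along every path of finite length that tends to infinity. By the Arzelà–Ascoli theorem, there is a shortest such path $\gamma$ from any given point. It is simple, and off the real axis its image under $G$ is straight. We shall start $\gamma$ at $0$ or at $\rho$.

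By (5), $\arg g$ is constant on $(-\infty,0)$ and on $[1,\infty)$, and strictly increasing on $(\rho,1]$. In our metric the first two pieces of the boundary are therefore straight, and the third is strictly convex. A shortest path cannot touch the convex piece. If it touched a straight piece, it would have to follow it to $x=1$, which is excluded, or to $-\infty$, which takes infinite length. Thus $\gamma$ meets the axis only in $[0,\rho]$.

Let $y$ be the last point of contact. We have $y\ne\rho$, because $G\sim\text{const}\,(x-\rho)^{1+i\omega/\lambda}$ has unbounded argument there, so no straight segment issues from $\rho$. If $0<y<\rho$, then $\gamma$ leaves the axis tangentially, since a corner could be cut. It leaves in the direction away from its starting point, since otherwise its earlier part would separate it from infinity.

First consider the outer perturbations, $\alpha\ge1$, and start $\gamma$ at 0. We claim that $y=0$. Otherwise $h=\operatorname{Im}T(y)>a$. Let $\chi$ be the continuous inclination of $\gamma$ in the $x$ plane, with $\chi=0$ at $y$. Beyond $y$ the sum $\chi+\arg g$ is constant, so

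$$\chi=-(\alpha-1)\theta+\omega(\operatorname{Im}T-h).\tag{17}$$

Recall that the tangent of a positively oriented simple closed curve turns through $2\pi$, corners included.

- Suppose $\gamma$ meets $C$ after $y$. Apply this fact to the curve formed by $[0,y]$, $\gamma$ and $C$. At the first meeting point, $\chi$ is then at least the inclination of $C$, which is positive. But (17) gives $\chi<0$.
- Suppose $\gamma$ stays below $C$. By (16), $\chi$ tends to a multiple of $2\pi$. Since $\gamma$ is simple, the same fact makes this multiple zero. But (17) gives $\limsup\chi\le\omega(a-h)<0$.

This proves the claim, so the whole image of $\gamma$ is straight. Write $A=A_2-A_1$, with $A_1=\int_0^\rho g\,dx$ and $A_2=\int_0^\infty g\,dx$. Then $|A_2|$ is the length of $\gamma$, and (10) gives

$$|A_2|>e^{-c\omega}\int_0^{2\rho}R^{\alpha-1}e^{-\omega M(R)}dR .$$

In $A_1$ we rotate the path to $\zeta=-is$ and integrate by parts. By (9) and Fubini's theorem,

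$$|A_1|=e^{-c\omega}\left|\frac\omega\alpha\int_0^\infty X(-is)^\alpha e^{-\omega s}ds\right|\le e^{-c\omega}\int_0^{2\rho}R^{\alpha-1}e^{-\omega M(R)}dR .$$

Therefore

$$|A_1|<|A_2|,\tag{18}$$

and $A\neq0$.

Now consider $\alpha<1$, which includes the inner and logarithmic perturbations, and start $\gamma$ at $\rho$. The origin is either infinitely far away or a corner of angle $\alpha\pi<\pi$, so $\gamma$ avoids it. Hence $0<y<\rho$, and $\gamma$ leaves $y$ towards the left. It follows that $e^{\omega T(y)}[A-G(y)]$ is real and negative.

By (7) and $\alpha<1$, we have $dF(X)/d\zeta=\sum_{k\ge1}\mu_ke^{-k\lambda\zeta}$ with $\mu_k\ge0$. Thus

$$e^{\omega T(y)}G(y)=-\sum_{k\ge1}\frac{\mu_ke^{-k\lambda\zeta(y)}}{k\lambda+i\omega}$$

also has negative real part. Adding the two terms, we again get $A\ne0$.

**5. The exceptional frequencies.**

Take the path for $A$ inwards along $\arg\zeta=-\pi/4$, around $|\zeta|=1/\omega$, and outwards along $C$. By (6),

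$$dF(X)=\tfrac25b^\alpha\zeta^{2\alpha/5-1}\left[1-(\alpha+1)b'\zeta^{2/5}+\cdots\right]d\zeta .$$

On this path Hankel's formula reads

$$\int\zeta^{\mu-1}e^{-i\omega\zeta}d\zeta=\frac{2\pi i\,e^{i\pi\mu/2}}{\Gamma(1-\mu)}\,\omega^{-\mu}.$$

By Watson's lemma for loop integrals [14], termwise integration gives the asymptotic expansion of $A$. The first term dominates, unless $2\alpha/5$ is a positive integer, in which case the second does. Thus

$$A=B\,e^{-c\omega}\omega^{1-2\delta}e^{i(\pi\delta-a\omega)}[1+o(1)],\qquad\omega\to\infty,\tag{19}$$

with $B$ real and nonzero. This is locally uniform in $\rho$, and also in $\alpha$ when $\alpha<5/2$.

For small $\omega$ we have $\operatorname{Re}A>0$. Since $A\ne0$, the principal value of $\arg A$ there extends to a continuous function of $(\alpha,\rho,\omega)$. By (19),

$$\arg A=-a\omega+\pi(\delta+j)+o(1)\tag{20}$$

for some integer $j$. To find $j$ when $\alpha\ge1$, write

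$$A_2=e^{-\omega(c+ia)}\,\frac\omega\alpha\int_Cx^\alpha e^{-\omega s}ds,\qquad s=T-c-ia>0.$$

We take the branch of $\arg A_2$ that tends to 0 as $\omega\to0$. For $\alpha=1$ the integral lies in the upper half-plane for every $\omega$, so $\arg A_2+a\omega\to3\pi/5$ as $\omega\to\infty$. By Watson's lemma and continuity in $\alpha$, the limit is $3\pi\alpha/5$ for all $\alpha\ge1$. Then (18) gives $|\delta+j-3\alpha/5|\le1/2$, which forces $j=m$. For $\alpha<1$, continuity in $\alpha$ gives $j=0=m$.

We now count all the zeros of $K$, in the manner of the classical work on finite Fourier transforms [15]. Put $Z(t)=x_0(t-ic)$ for $0<\operatorname{Im}t<2c$, and $Z(t)=x_0(t+ic)$ for $-2c<\operatorname{Im}t<0$. For real $t$ with $|t|>a$, both boundary values equal $X(|t|-a)$. So $Z$ is analytic in the strip $|\operatorname{Im}t|<2c$ cut along $[-a,a]$.

With $\Phi=F-F(\rho)$, an integration by parts in (11) gives

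$$\frac{2K}{\omega}=\int_{-\infty}^\infty\Phi(x_0)\,e^{-i\omega t}dt .$$

Expanding a loop around the cut to the lines $\operatorname{Im}t=\pm c$, we obtain

$$N(\omega)\equiv\oint\Phi(Z)\,e^{-i\omega t}dt=-\frac{4K\sinh c\omega}{\omega}.\tag{21}$$

Thus $N$ is entire, odd, and real on the real axis.

Both boundary values of $Z$ continue across the open cut, and at its ends they have the expansion (6). We may therefore bend the cut into the lower half-plane and apply Watson's lemma at the two ends. Uniformly in $\operatorname{Re}\omega\ge0$, this gives

$$N=-2B\,\omega^{-2\delta}\left[\sin(a\omega-\pi\delta)+o(e^{a|\operatorname{Im}\omega|})\right].$$

Take the circle $|\omega|=\pi(n+\frac12+\delta)/a$, with $n$ a large integer. Along its right half, the argument of the sine grows by $(2n+1+2\delta)\pi+o(1)$, and that of $\omega^{-2\delta}$ by $-2\delta\pi$. Since $N$ is odd, the circle contains exactly $2n+1$ zeros, counted with multiplicity.

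One of these is $\omega=0$. By (20), $\arg A$ passes through $-\pi,\dots,-(n-m)\pi$ inside the circle. This gives $n-m$ positive zeros and their negatives.

If $m>0$, the remaining zeros are imaginary. To see this, write $X^\alpha/\alpha=\sum_{k\ge0}F_ke^{-k\lambda\zeta}$. By (6), this function and its first $m$ derivatives tend to zero as $\zeta\downarrow0$. Suppose the sequence $F_k$ had at most $m$ sign changes. Then some polynomial $P$ of degree at most $m$ would satisfy $P(k)F_k\ge0$ for all $k$, with $P(0)F_0>0$. But $\sum P(k)F_ke^{-k\lambda\zeta}$ is a combination of those derivatives and tends to zero, a contradiction. Hence $F_1,F_2,\dots$ has at least $m$ sign changes.

For $t>a$ we have $\Phi(x_0)=\sum_{k\ge1}(-1)^kF_ke^{-k\lambda(t-a)}$. Inserting the resulting poles of the Fourier transform in (21), we get

$$N(ik\lambda)=2ic\,e^{k\lambda a}F_k,\qquad k\ge1.$$

As $N/i$ is real on the imaginary axis, it has at least $m$ zeros on each half of that axis.

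For large $n$ we have found $1+2(n-m)+2m=2n+1$ distinct zeros in the circle. So there are no others, and all are simple. In particular, for each $k\ge1$ the equation $\arg A=-k\pi$ has exactly one solution $\omega_k(\rho)$, and these are all the positive zeros of $K$. By the implicit function theorem, $\omega_k$ is analytic on $0<\rho<1$. Equation (20) gives (2), locally uniformly in $\beta$. This proves (I).

**6. Chaos at the exceptional frequencies.**

We evaluate $L$ on the curves $\omega=\omega_k(\rho)$ in two limits.

First let $\omega\to\infty$, with $\rho$ in a compact subset of $(0,1)$. Use the path of Section 5, and let $x_C$ be the point of $C$ where $|\zeta|=1/\omega$. Since $A$ is real,

$$L=-A^2\operatorname{Im}W(x_C)+\operatorname{Im}\left[\int_\rho^{x_C}G^2dW+\int_{x_C}^\infty(G^2-A^2)\,dW\right].\tag{22}$$

Put $S=e^{-c\omega}\omega^{-2\alpha/5}$. For $|\zeta|\le1$, Eq. (6) gives $dW=O(|\zeta|^{6/5})\,d\zeta$. In the same range, $G=O(Se^{-\omega|\zeta|/2})$ on the incoming ray and on the circle, and $G-A$ obeys this bound on $C$.

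The parts with $|\zeta|>1$ are exponentially smaller. On the incoming ray, the growth $e^{2\lambda\operatorname{Re}\zeta}$ of $dW/d\zeta$ is cancelled by a factor $e^{-2\lambda\operatorname{Re}\zeta}$ in $G^2$. On $C$, the function $dW/d\zeta$ is bounded.

The bracket in (22) is therefore $O(S^2\omega^{-11/5})$. Also $\operatorname{Im}W(x_C)=3a+O(\omega^{-11/5})$ by (5), and $|A|\ge\text{const}\cdot S\omega^{-2/5}$ by (19). Hence

$$L=-3aA^2\left[1+O(\omega^{-7/5})\right],\tag{23}$$

which is negative at all sufficiently large zeros of $K$.

Now fix $k$ and let $\rho\to0$. Denote by $T_0$, $W_0$, $t_0$ the functions obtained by putting $\rho=0$ in (4) and (5). They describe a radial Kepler orbit, with $t_0(0)=\pi/2$. Let $\sigma=\int_\rho^1x^{\alpha-1}dx$, so that $\sigma\ge\text{const}\cdot\rho^\alpha$. From (4),

$$0\le t(x)-t_0(x)\le\text{const}\cdot\rho\left(1+\log^+\frac{\rho}{x-\rho}\right).$$

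The mean of $t-t_0$ for the probability density $x^{\alpha-1}/\sigma$ on $(\rho,1)$ is thus $O(\rho)$. When $\alpha\le0$, this density concentrates at the origin. Consequently $G/\sigma\to G_0$ locally uniformly in $D\setminus\{0\}$, where

$$G_0=\alpha\int_0^xx^{\alpha-1}e^{-\omega T_0}dx\quad(\alpha>0),\qquad G_0=e^{-i\pi\omega/2}\quad(\alpha\le0).$$

Likewise $K/(\sigma\omega)\to K_0/\omega$ uniformly for bounded $\omega$, where $K_0=-\operatorname{Im}G_0(\infty)$.

The function $K_0/\omega$ is positive at $\omega=0$ and changes sign infinitely often. For $\alpha\le0$ this is evident. For $\alpha>0$, Watson's lemma gives $G_0(\infty)\sim\text{const}\cdot\omega^{-2\alpha/3}e^{i\pi(\alpha/3-\omega/2)}$. Thus $\omega_k(\rho)$ stays in a compact subset of $(0,\infty)$, and along some sequence $\rho\to0$ it converges to a positive zero of $K_0$.

Along this sequence,

$$\frac L{\sigma^2}\longrightarrow L_0=\operatorname{Im}\int_0^{x_*}G_0^2\,dW_0.\tag{24}$$

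Only the part of (12) over a short interval $(\rho,\epsilon)$ needs checking. On $(2\rho,\epsilon)$ we have $|G|\le\sigma$ and $W'=O(x^{3/2})$, so this part contributes $O(\sigma^2\epsilon^{5/2})$. On $(\rho,2\rho)$ put $u=x/\rho-1$. Then

$$G^2dW=\rho^{2\alpha+5/2}\,u^{-1+2i\omega/\lambda}\,\kappa(u)\,du,$$

with $\kappa$ bounded in $C^1[0,1]$ uniformly in $\rho$. With our prescription at $x=\rho$, the integral over $u$ is $\kappa(0)\lambda/(2i\omega)+O(1)$. The contribution is therefore $O(\rho^{2\alpha+1})=O(\rho\sigma^2)$. Letting $\rho\to0$ and then $\epsilon\to0$ proves (24).

If $\alpha\le0$, then $G_0^2=1$ at the zeros of $K_0$, and

$$L_0=-\operatorname{Im}W_0(0)=-3\pi/2.$$

If $\alpha>0$, we use the shortest path $\gamma$ from 0 to infinity, as in Section 4. The interval $(0,\rho)$ is now absent, so $\gamma$ never returns to the axis. Its image under $G_0$ is the straight segment from 0 to the real number $G_0(\infty)\neq0$. By (16), $\gamma$ tends to $+\infty$ within a horizontal strip. We may therefore integrate by parts in (24) and move the path to $\gamma$:

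$$L_0=-\int_\gamma\operatorname{Im}W_0\;d(G_0^2).$$

Along $\gamma$ the function $G_0^2$ is real and increasing. The harmonic function $\operatorname{Im}W_0$ vanishes on $(1,\infty)$ and is at least $3\pi/2$ on $(-\infty,1)$. It is bounded below, since $W_0=-2(x-1)^{-1/2}+O(1)$ near 1 and $\operatorname{Im}W_0=\operatorname{Im}x+O(1)$ near infinity. By the minimum principle it is positive in the open half-plane. Again $L_0<0$.

The function $L(\rho,\omega_k(\rho))$ is analytic on $(0,1)$ by (15), and we have just shown that it is not identically zero. So it has finitely many zeros in any compact interval. On such an interval, (2) and (23) show that it has no zeros at all when $k$ is large. Thus only finitely many pairs over that interval satisfy $K=L=0$. By Section 3, this proves (II).

**7. Discussion.**

For a given power and any $\beta$, statement (II) reduces the countable set of exceptional frequencies allowed in [7] to a finite one. This finite set is empty unless $\beta$ belongs to a discrete subset of $(1/16,1/12)$. Taking the union over integer $\alpha$, we conclude that *for all but countably many $\beta$, each inner multipole, each outer multipole and the logarithmic perturbation produce chaos at every frequency.*

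For $|\alpha|<5/2$ there is also an explicit range in which the first order suffices. The loop in (21) can then be collapsed onto the cut, which gives

$$K=\frac{\omega}{\sinh c\omega}\int_0^a\operatorname{Im}F\big(x_0(t-ic)\big)\,\sin\omega t\,dt .$$

On the ray $\theta=2\pi/5$ we have $|\psi|<\pi/2$, so $\operatorname{Re}T>c$ there. Hence $0<\arg x_0(t-ic)<2\pi/5$ for $0<t<a$, and $\operatorname{Im}F>0$ in the integral. It follows that $K>0$ for $0<\Omega\le w^3$, the Kepler frequency at the energy of the UPO. For $\beta=0.064$ and $0.068$ this covers $\Omega\le0.077$ and $\Omega\le0.44$. The values obtained graphically in [7] were $0.06$ and $0.15$.

The derivations of (15), (19) and (23) also apply when $f'$ is a finite sum of powers, provided that its lowest power $r^{\alpha-1}$ has $2\alpha/5\notin\{1,2,\dots\}$. Since $K$ is analytic on the whole real axis, such a sum is chaotic, for every $\beta$, at all but finitely many frequencies.

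Finally, we note two limitations. The admissible size of $\eta$ depends on $\alpha$, $\beta$ and $\Omega$, and we have not estimated it. We have also not proved that the isolated points with $K=L=0$ are absent. As $L$ is negative in both limits of Section 6, we conjecture that it is negative at every positive zero of $K$.
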